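\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{extratheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ker}{\widetilde{\mathrm{ker}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\title{The spectrum of the random walk on $p$-groups\\ with a symmetric perfect pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
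\maketitle

\begin{abstract}
Lvov showed that the corners of a Haar random symmetric $p$-adic matrix define a reversible Markov chain on finite abelian $p$-groups with a perfect symmetric pairing. We diagonalize this chain completely, for every prime $p$. It has an explicit orthogonal basis of eigenfunctions, indexed by the non-degenerate quadratic forms on finite abelian $p$-groups whose Gauss sum is rational. The eigenvalue is the reciprocal of the Gauss sum. We deduce a formula for the transition probabilities in any number of steps, and the rate of convergence from every initial state, up to constants depending only on $p$. We also show that the usual moments span exactly the positive part of the spectrum.
\end{abstract}

\section{Introduction}

This paper diagonalizes the Markov chain that Lvov \cite{LvovSym} attached to the corners of a random symmetric $p$-adic matrix. We begin by recalling that chain. Throughout, $p$ is any prime, including $2$.

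Let $\Sym_n$ be the group of symmetric $n\times n$ matrices over $\Z_p$, with its Haar probability measure. A non-singular $M\in \Sym_n$ determines a finite group with a perfect symmetric pairing:
\[
\Ker(M)=M^{-1}\Z_p^n/\Z_p^n,\qquad \langle v,w\rangle=v^TMw \bmod \Z_p .
\]
It is isomorphic to the cokernel of $M$ with the pairing $v^TM^{-1}w$. Let $X_S$ be the set of isomorphism classes of finite abelian $p$-groups with such a pairing. For $G\in X_S$, we write $\rk G=\dim G/pG$, and $\Aut(G)$ for the group of automorphisms preserving the pairing.

\begin{extratheorem}[{\cite[Theorem 2]{CKLPW}}]
Let $\mu_n$ be the law of $\Ker(M)$ for Haar random $M\in\Sym_n$. If $r=\rk G\le n$, then
\begin{equation}\label{eq:mun}
\mu_n(G)=\frac{\prod_{j=n-r+1}^{n}(1-p^{-j})\prod_{i=1}^{\lceil (n-r)/2\rceil}(1-p^{1-2i})}{\#G\,\#\Aut(G)} .
\end{equation}
\end{extratheorem}

\noindent
The limit of these measures is
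\[
\mu(G)=\frac{c_p}{\#G\,\#\Aut(G)},\qquad c_p=\prod_{i\ge1}(1-p^{1-2i}).
\]
Let $M^+$ be the symmetric matrix obtained by bordering $M$ with a Haar random last row and the matching last column.

\begin{extratheorem}[{\cite[Theorems 1--3]{LvovSym}}]
For non-singular $M$, the law of $\Ker(M^+)$ depends only on $\Ker(M)$. The resulting Markov chain $\Delta_S$ on $X_S$ is reversible with respect to $\mu$.
\end{extratheorem}

\noindent
That paper also describes one step of the chain without reference to matrices. We let $\Delta_S$ act on complex-valued functions:
\[
(\Delta_Sf)(\Ker(M))=\E\, f(\Ker(M^+)).
\]
Reversibility says that this operator is self-adjoint on $L^2(\mu)$. The next question is not treated in \cite{LvovSym}.

\begin{question}\label{q}
What are the eigenvalues and eigenfunctions of $\Delta_S$?
\end{question}

\subsection{The present paper}

For matrices without symmetry, the non-zero eigenvalues are the numbers $1/\#F$, with $F$ a finite abelian $p$-group, and their eigenfunctions are linear combinations of moments \cite{LvovCL}. In the symmetric case there are also negative eigenvalues, and the moments do not detect them. We will use Gauss sums in place of moments.

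\paragraph{Quadratic groups.}
Put $\e(x)=\exp(2\pi i x)$ for $x\in\Q_p/\Z_p=\Z[1/p]/\Z$.

\begin{definition}
A \emph{quadratic group} is a finite abelian $p$-group $A$ with a map $Q:A\to\Q_p/\Z_p$ such that $Q(ta)=t^2Q(a)$ for $t\in\Z$, and such that
\[
b(a,a')=Q(a+a')-Q(a)-Q(a')
\]
is bilinear. Its isometry group is $O(A)$, and its \emph{Gauss sum} is
\[
g(A)=\sum_{a\in A}\e(Q(a)).
\]
We call $A$ \emph{non-degenerate} if $b$ is perfect, and \emph{rational} if, in addition, $g(A)\in\Q$. The set of isometry classes of rational quadratic groups is denoted by $\cA$.
\end{definition}

\noindent
A subgroup $I$ is \emph{isotropic} if $Q$ vanishes on it. If $A$ is non-degenerate, so is $A_I=I^\perp/I$. Summing $\e(Q(a))$ over each coset of $I$ gives
\begin{equation}\label{eq:gsub}
g(A)=\#I\cdot g(A_I).
\end{equation}
Thus $A_I$ is rational whenever $A$ is.

\paragraph{Explicit form of the eigenfunctions.}
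For $M\in\Sym_n$ and $x\in A^n$, set
\[
Q_M(x)=\sum_iM_{ii}Q(x_i)+\sum_{i<j}M_{ij}b(x_i,x_j),\qquad
Z_A(M)=\sum_{x\in A^n}\e(Q_M(x)).
\]
For non-degenerate $A$ we have $|g(A)|^2=\#A$, and we define
\[
\Phi_A(M)=Z_A(M)/g(A)^n .
\]
When $A$ is rational, $\Phi_A(M)$ depends only on $\Ker(M)$ (Lemma \ref{lem:descent}), so $\Phi_A$ is a function on $X_S$. Let $\nu(I)=(-1)^dp^{d(d-1)/2}$ if $I\cong(\Z/p)^d$, and $\nu(I)=0$ if $pI\neq0$. For $A\in\cA$, define
\begin{equation}\label{eq:F}
F_A=\sum_{I\subset A\text{ isotropic}}\nu(I)\,\Phi_{A_I}.
\end{equation}

For example, let $P_+$ be $(\Z/p)^2$ with the form $xy/p$, and let $P_-$ be $\mathbb F_{p^2}$ with the form $\mathrm{Norm}(x)/p$. Then $g(P_\pm)=\pm p$. Evaluating on matrices divisible by $p$ gives
\begin{equation}\label{eq:planes}
\Phi_{P_\pm}(G)=(\pm p)^{\rk G}.
\end{equation}
Hence $F_{P_+}(G)=p^{\rk G}-2$ and $F_{P_-}(G)=(-p)^{\rk G}$.

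\paragraph{Main results.}
The first theorem answers Question \ref{q}.

\begin{theorem}\label{thm:main}
The functions $F_A$, for $A\in\cA$, form an orthogonal basis of $L^2(\mu)$. They satisfy
\[
\Delta_SF_A=\frac{1}{g(A)}\,F_A,\qquad \|F_A\|^2=\#O(A).
\]
Consequently, for all $k\ge0$ and $G,H\in X_S$, the probability of passing from $G$ to $H$ in $k$ steps is the absolutely convergent sum
\begin{equation}\label{eq:kstep}
\Delta_S^k(G,H)=\mu(H)\sum_{A\in\cA}\frac{F_A(G)\,\overline{F_A(H)}}{\#O(A)\;g(A)^k}.
\end{equation}
\end{theorem}

\noindent
The proof uses the Markov property from \cite{LvovSym}, but not reversibility. Since the eigenvalues are real, reversibility is a consequence of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:spec}
The operator $\Delta_S$ is compact and injective on $L^2(\mu)$. Its eigenvalues are $1$, which is simple, and $\pm p^{-k}$ for $k\ge1$. If $p$ is odd, the multiplicity of $\pm p^{-k}$ is
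\[
\frac{\omega(2k)\pm\omega(k)}2,\qquad\text{where}\qquad
\sum_{n\geq0}\omega(n)x^n=\prod_{i\ge1}\frac{1+x^i}{1-x^i}.
\]
\end{corollary}

\subsubsection{The span of the moments}

Let $L$ be a finite abelian $p$-group with a symmetric pairing $\beta$, not necessarily perfect. The \emph{moment function} $N_{L,\beta}(G)$ is the number of injective homomorphisms $L\to G$ that pull the pairing of $G$ back to $\beta$. Up to duality, these are the functions whose averages are used in \cite{Hodges}.

\begin{theorem}\label{thm:moments}
The moment functions have the same linear span as the $F_A$ with $g(A)>0$. Their orthogonal complement in $L^2(\mu)$ is therefore the closed span of the eigenfunctions with negative eigenvalue.
\end{theorem}

\subsubsection{The rate of convergence}

The order of the distance to equilibrium depends on the initial state only through its rank.

\begin{theorem}\label{thm:mixing}
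There are constants $a_p,b_p>0$ such that, for every $G\in X_S$ of rank $r$ and every $k\ge0$,
\[
a_p\min(1,p^{r-k})\ \le\ \|\Delta_S^k(G,\cdot)-\mu\|_{TV}\ \le\ b_p\min(1,p^{r-k}).
\]
One can take $b_p=\sqrt3\,p/(2c_p)$. Moreover, the distance tends to $1$ as $r-k\to\infty$, uniformly in $G$.
\end{theorem}

\noindent
Thus the chain started at $G$ has a cutoff at time $\rk G$, with a bounded window.

\subsubsection{Other work}

The closest precedent is the spectral analysis of the non-symmetric chain in \cite{LvovCL}. It diagonalizes that chain on the orthogonal complement of its kernel. According to \cite{LvovRings}, joint work of Lvov and Van Peski completes that solution. From \cite{LvovCL} we take the plan of finding functions on which the generator acts triangularly. The note \cite{LvovRings} extends the Markov property and reversibility to profinite local rings, and remarks that its method also applies to symmetric matrices.

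Shen \cite{Shen} proves quantitative universality for the joint law of finitely many consecutive corners of a symmetric matrix. Shen and Van Peski \cite{SVP} study corners of alternating and Hermitian matrices. Fulman and Goldstein \cite{FG} give sharp convergence rates for the rank of a uniform symmetric matrix over a finite field. In our setting, this corresponds to starting at the trivial group and recording only the rank.

The sums $Z_A(M)$ are well known from reciprocity laws and from abelian quantum invariants of $3$-manifolds \cite{Deloup,DT}. Lemma \ref{lem:descent} is known in substance, since $\Ker(M)$ determines $M$ up to congruence and invertible summands; see \cite{Durfee} and \cite[\S3]{Shen}. We include a proof because we need its formulas again at $p=2$. Entire functions vanishing along a geometric progression, which we use in \S\ref{sec:complete}, are a familiar tool in moment problems \cite{FK,Wood}.

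\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation and standard facts}\label{sec:notation}

We write $\oplus$ for block sums of matrices and for orthogonal sums of quadratic groups. We write $M\simeq N$ if $N=P^TMP$ with $P\in GL_n(\Z_p)$. The group $A$ with the form $-Q$ is denoted by $A^-$. A \emph{Lagrangian} is an isotropic subgroup $I$ with $I=I^\perp$. The space $\Sym_0$ is a point, on which every $Z_A$ equals $1$. We use three classical facts.

\begin{itemize}
\item[(S1)] A non-singular $M\in\Sym_n$ satisfies $M\simeq U\oplus M_0$, where $U$ is invertible over $\Z_p$, $M_0\in p\Sym_r$ and $r=\rk\Ker(M)$. The matrix $U\oplus(1)$ is congruent to a diagonal matrix, also when $p=2$. See \cite[\S\S91--93]{OM}.
\item[(S2)] If $A$ is non-degenerate, then $g(A)/\sqrt{\#A}$ is an eighth root of unity. See \cite[Appendix 4]{MH} and \cite{Wall}.
\item[(S3)] For odd $p$, a non-degenerate $A$ is an orthogonal sum of groups $(\Z/p^i,ux^2/p^i)$ with $u$ a unit. It is classified by the number of summands of each order and the product of their Legendre symbols $(\frac up)$ \cite{Wall}. Such a summand has Gauss sum $p^{i/2}$ for even $i$, and $(\frac up)p^{(i-1)/2}\gamma$ for odd $i$, where $\gamma^2=(\frac{-1}p)p$. In particular, $A$ is rational if and only if $\#A$ is a square.
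\end{itemize}

The matrices $vv^T$ span $\Sym_n$ over $\Z_p$, and $Q_{vv^T}(x)=Q(\sum v_ix_i)$. It follows that $Q_{P^TMP}(x)=Q_M(Px)$. So $Z_A$ is invariant under congruence. It is also multiplicative under $\oplus$, both in $M$ and in $A$, and $\overline{Z_A}=Z_{A^-}$. The same statements hold for $\Phi_A$.

For $u\in\Z_p^\times$, let $\sigma_u$ be the Galois automorphism $\e(x)\mapsto\e(ux)$ of the field generated by the $p$-power roots of unity. The value of $\Phi_A$ on the $1\times1$ matrix $(u)$ is
\[
\chi_A(u)=\sigma_u(g(A))/g(A).
\]
Thus $\chi_A(1)=1$, and $\chi_A$ is identically $1$ if $A$ is rational.

\subsection{The measure $\mu$}

By (\ref{eq:mun}), we have $\mu_n\to\mu$ pointwise and
\begin{equation}\label{eq:dom}
\mu_n\le\mu/c_p .
\end{equation}
By Fatou's lemma and dominated convergence, $\mu$ is a probability measure and $\mu_n\to\mu$ in total variation. One step of the chain takes $\mu_n$ to $\mu_{n+1}$. Hence $\mu$ is stationary, and $\Delta_S$ is a contraction of $L^2(\mu)$.

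A matrix in $\Sym_m$ gives a group of rank $m$ exactly when it is divisible by $p$. So the case $n=r=m$ of (\ref{eq:mun}) shows that
\begin{equation}\label{eq:rank}
\int f\,d\mu=\sum_{m\ge0}\pi_m\,\E_m\big[f(\Ker(M))\big],\qquad
\pi_m=\frac{c_p\,p^{-m(m+1)/2}}{\prod_{j=1}^m(1-p^{-j})}.
\end{equation}
Here and below, $\E_m$ is the average over Haar random $M\in p\Sym_m$. In particular, $G\mapsto C^{\rk G}$ lies in $L^2(\mu)$ for every constant $C$.

\subsection{Properties of the functions $\Phi_A$}

Theorem \ref{thm:main} rests on four statements. We prove the first three in \S\ref{sec:deferred}.

\begin{lemma}\label{lem:descent}
If $A$ is rational and $M$ is non-singular, then $\Phi_A(M)$ depends only on $G=\Ker(M)$, and $|\Phi_A(G)|\le(\#A)^{\rk G/2}$. In particular, $\Phi_A\in L^2(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:action}
If $A$ is rational, then
\[
\Delta_S\Phi_A=\frac1{g(A)}\sum_{a\in A,\ Q(a)=0}\Phi_{A_{\langle a\rangle}} .
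\]
\end{lemma}

\begin{lemma}\label{lem:goursat}
Let $A$ and $B$ be non-degenerate. The Lagrangians of $A\oplus B^-$ are in bijection with triples $(I,J,\phi)$, where $I\subset A$ and $J\subset B$ are isotropic and $\phi:A_I\to B_J$ is an isometry.
\end{lemma}

\noindent
The fourth statement is the hardest. Its proof occupies \S\ref{sec:complete}.

\begin{theorem}\label{thm:complete}
If $h\in L^2(\mu)$ is orthogonal to $\Phi_A$ for every $A\in\cA$, then $h=0$.
\end{theorem}

\subsection{Deduction of Theorem \ref{thm:main}}

In this subsection, $I$ and $J$ range over isotropic subgroups. Those of $A_I$ are the groups $J/I$ with $J\supset I$, and $(A_I)_{J/I}=A_J$. The $q$-binomial theorem gives $\sum_{I\subset J}\nu(J/I)=0$ for $J\ne0$. Therefore (\ref{eq:F}) inverts to
\begin{equation}\label{eq:inv}
\Phi_A=\sum_IF_{A_I}.
\end{equation}

\paragraph{Eigenvalues.}
By (\ref{eq:inv}), $\Phi_{A_{\langle a\rangle}}=\sum_{I\ni a}F_{A_I}$. Lemma \ref{lem:action} and (\ref{eq:gsub}) now give
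\[
\sum_I\Delta_SF_{A_I}=\Delta_S\Phi_A=\sum_I\frac{\#I}{g(A)}F_{A_I}=\sum_I\frac{1}{g(A_I)}F_{A_I}.
\]
By induction on $\#A$, the terms with $I\neq0$ on the two sides agree. Hence $\Delta_SF_A=F_A/g(A)$.

\paragraph{Orthogonality.}
If $A\ne0$ then $g(A)\ne1$, so stationarity gives $\int F_A\,d\mu=0$. Also $F_0=1$. Integrating (\ref{eq:inv}), we find
\begin{equation}\label{eq:mean}
\int\Phi_A\,d\mu=\#\{\text{Lagrangians of }A\}.
\end{equation}
Apply this to $\Phi_A\overline{\Phi_B}=\Phi_{A\oplus B^-}$. By (\ref{eq:inv}) and Lemma \ref{lem:goursat},
\[
\sum_{I,J}\int F_{A_I}\overline{F_{B_J}}\,d\mu=\sum_{I,J}\#\mathrm{Isom}(A_I,B_J).
\]
Induction on $\#A\,\#B$ gives $\int F_A\overline{F_B}\,d\mu=\#\mathrm{Isom}(A,B)$.

\paragraph{Transition probabilities.}
By (\ref{eq:inv}) and Theorem \ref{thm:complete}, the $F_A$ form a basis. The expansion of the indicator function of $H$ is
\[
\one_H=\mu(H)\sum_A\frac{\overline{F_A(H)}}{\#O(A)}\,F_A .
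\]
Applying $\Delta_S^k$ and evaluating at $G$ gives (\ref{eq:kstep}). Parseval's identity gives $\sum_A|F_A(H)|^2/\#O(A)=1/\mu(H)$, so the convergence is absolute by Cauchy--Schwarz. \qed

\begin{proof}[Proof of Corollary \ref{cor:spec}]
For rational $A$ we have $g(A)^2=\#A$. Hence $g(A)=\pm p^k$, with $k=0$ only for $A=0$. Each value with $k\geq1$ occurs, for $A=P_\pm\oplus P_+^{\oplus(k-1)}$, and occurs finitely often. This proves the first two sentences.

Let $p$ be odd. By (S3), the classes in $\cA$ of order $p^{2k}$ correspond to partitions of $2k$ with a sign attached to each part size that occurs. There are $\omega(2k)$ of these. Exactly $\omega(k)$ have only even parts, and their Gauss sums are positive. On the others, changing the sign attached to the smallest odd part size is an involution that negates the Gauss sum.
\end{proof}

\subsection{Proofs of the three lemmas}\label{sec:deferred}

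\subsubsection{Proof of Lemma \ref{lem:descent}}

For $M\in p\Sym_r$, $v\in\Z_p^r$ and $u\in\Z_p^\times$, define
\[
\tau_{v,u}(M)=M-\frac{Mvv^TM}{u+v^TMv}\ \in\ p\Sym_r .
\]
The denominator is a unit. We can clear the off-diagonal blocks of
\[
\begin{bmatrix}M&Mv\\ v^TM&u+v^TMv\end{bmatrix}
\]
using either diagonal block. This gives
\begin{equation}\label{eq:move}
M\oplus(u)\simeq\tau_{v,u}(M)\oplus(u+v^TMv).
\end{equation}
If $M$ is non-singular, it follows that $\Ker(\tau_{v,u}(M))\cong\Ker(M)$. In that case direct multiplication also gives $\tau_{v,u}(M)^{-1}=M^{-1}+u^{-1}vv^T$.

Let $A$ be rational. Since $\chi_A=1$, (S1) shows that $\Phi_A(U)=1$ for invertible $U$. So it suffices to consider matrices in $p\Sym_r$, with $r=\rk G$. For these, the stated bound is the trivial estimate $|Z_A|\le(\#A)^r$.

Suppose that $M,N\in p\Sym_r$ and $\Ker(M)\cong\Ker(N)$. An isometry between the cokernels lifts to a matrix $P$, which is invertible by Nakayama's lemma. Then $P^TN^{-1}P-M^{-1}$ is integral. After replacing $N$ by a congruent matrix, we have $N^{-1}=M^{-1}+S$ with $S\in\Sym_r$. Every $p$-adic integer is a sum of units, so $S$ is a finite sum of matrices $u^{-1}vv^T$. Thus $N$ is obtained from $M$ by finitely many maps $\tau_{v,u}$. Each of them preserves $\Phi_A$, by (\ref{eq:move}). \qed

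\subsubsection{Proof of Lemma \ref{lem:action}}

Let $(y_1,\dots,y_n,z)$ be the last row of $M^+$. For $x\in A^n$ and $a\in A$,
\[
Q_{M^+}(x,a)=Q_M(x)+\sum_iy_i\,b(x_i,a)+z\,Q(a).
\]
Averaging over $y$ and $z$ leaves only the terms with $Q(a)=0$ and $x\in(a^\perp)^n$. For these terms, $Q_M(x)$ depends only on $x$ modulo $\langle a\rangle^n$. Hence
\[
\E\,Z_A(M^+)=\sum_{Q(a)=0}(\#\langle a\rangle)^n\,Z_{A_{\langle a\rangle}}(M).
\]
Divide by $g(A)^{n+1}$ and use (\ref{eq:gsub}). \qed

\subsubsection{Proof of Lemma \ref{lem:goursat}}

This is a standard form of Goursat's lemma. Given a Lagrangian $L$, put $I=L\cap A$ and $J=L\cap B$. The projection of $L$ to $A$ has orthogonal complement $A\cap L^\perp=I$, so it equals $I^\perp$. Likewise, the projection to $B$ is $J^\perp$. Thus $L/(I\oplus J)$ is the graph of a group isomorphism $A_I\to B_J$. It is an isometry because $L$ is isotropic.

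Conversely, the preimage in $I^\perp\oplus J^\perp$ of the graph of an isometry is isotropic. Its order is $\#I\,\#J\,\#A_I=\sqrt{\#A\,\#B}$, so it is a Lagrangian. The two constructions are mutually inverse. \qed

\section{Proof of Completeness}\label{sec:complete}

\subsection{Overview}

Suppose that $h\ne0$ is orthogonal to every $\Phi_A$ with $A\in\cA$. Let $r$ be the least rank of a group at which $h$ does not vanish. For a non-degenerate $A$, rational or not, put
\[
\Theta_m(A)=\E_m\Big[\Phi_A(M)\,\overline{h(\Ker(M))}\Big].
\]
Then $\Theta_m(A)=0$ for $m<r$.

For rational $A$, the series $\sum_m\pi_m\Theta_m(A)z^m$ is an entire function that vanishes at $\pm p,\pm p^2,\dots$. Comparing its zeros with its growth will show that $\Theta_r(A)=0$ when $A$ has sufficiently few generators. On the other hand, Fourier analysis on $\Sym_r$ gives a non-degenerate $B$ with at most $r$ generators and $\Theta_r(B)\ne0$. This $B$ need not be rational. The last step is to make it rational by adding a small summand, while keeping $\Theta_r$ non-zero. That step needs a separate argument when $p=2$.

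\subsection{A vanishing criterion}

For a non-degenerate $A$, the map $a\mapsto pQ(a)$ is a homomorphism from $A[p]$ to $p^{-1}\Z_p/\Z_p$. Let $\kappa(A)$ be the dimension of its kernel over $\mathbb F_p$. Thus $\kappa(A)=\rk A$ if this homomorphism is zero, and $\kappa(A)=\rk A-1$ otherwise.

\begin{lemma}\label{lem:second}
There is a constant $C_A$ such that $\E_m|\Phi_A|^2\le C_A\,p^{\kappa(A)m}$ for all $m$.
\end{lemma}

\begin{proof}
Let $W=A\oplus A^-$, with form $Q_W$, so that $|Z_A|^2=Z_W$. By orthogonality of characters, $\E_mZ_W$ is the number of $m$-tuples in $W$ that generate a subgroup $L$ on which $pQ_W$ vanishes. For such an $L$ we have $pL\subset L^\perp$ and $\#L[p]\le p^{\kappa(W)}$. Also $\kappa(W)\le2\kappa(A)+1$. Hence
\[
(\#L)^2=\#L\cdot\#pL\cdot\#L[p]\le(\#A)^2\,p^{2\kappa(A)+1}.
\]
Since $\#L$ and $\#A$ are powers of $p$, this gives $\#L\le\#A\cdot p^{\kappa(A)}$. Let $C_A$ be the number of subgroups of $W$. Then $\E_mZ_W\le C_A(\#A)^mp^{\kappa(A)m}$, and we divide by $|g(A)|^{2m}=(\#A)^m$.
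\end{proof}

\begin{definition}
A \emph{twin} of $A$ is a non-degenerate quadratic group $A^\dagger$, with the same underlying group, whose form $Q^\dagger$ satisfies $pQ^\dagger=pQ$ and $g(A^\dagger)=-g(A)$.
\end{definition}

\noindent
On $p\Sym_m$ we then have $Z_{A^\dagger}=Z_A$, so $\Phi_{A^\dagger}=(-1)^m\Phi_A$. If $D$ has a twin and $B$ is non-degenerate, then $B\oplus D$ has a twin.

\begin{lemma}\label{lem:jensen}
Let $A$ be rational. Then $\Theta_r(A)=0$ in each of the following cases:
\begin{itemize}
\item[(A)] $\kappa(A)\le r$;
\item[(B)] $\kappa(A)\le r+1$ and $A$ has a twin.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(A)$ and
\[
\Psi(z)=\sum_{m\ge r}\pi_m\Theta_m(A)z^m .
\]
By (\ref{eq:rank}), $\pi_m\E_m|h(\Ker(M))|^2\le\|h\|^2$. Cauchy--Schwarz and Lemma \ref{lem:second} therefore give
\[
|\pi_m\Theta_m(A)|\le\|h\|\sqrt{\pi_mC_Ap^{\kappa m}}=O\big(p^{-m(m+1)/4+\kappa m/2}\big).
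\]
So $\Psi$ is entire. Let $t$ be a positive integer, and put $s=t+\kappa/2-1/4$. On the circle $|z|=p^t$, the $m$-th term is $O(p^{s^2-(m/2-s)^2})$. Summing over $m$ gives
\begin{equation}\label{eq:upper}
\log_p\max_{|z|=p^t}|\Psi(z)|\le t^2+(\kappa-\tfrac12)t+O(1),
\end{equation}
with an error independent of $t$.

Next we locate zeros. For $j\ge1$, equations (\ref{eq:planes}) and (\ref{eq:rank}) give
\[
\Psi(\pm p^j)=\int\Phi_{A\oplus P_\pm\oplus P_+^{\oplus(j-1)}}\,\overline h\,d\mu=0 .
\]
Likewise $\Psi(1)=\int\Phi_A\overline h\,d\mu=0$. In case (B), we also have $\Psi(-1)=\int\Phi_{A^\dagger}\overline h\,d\mu=0$. Set $\epsilon=1$ in case (A) and $\epsilon=2$ in case (B).

Suppose that $\Theta_r(A)\ne0$. Then $\Psi(z)/z^r$ is entire and non-zero at the origin. Jensen's formula yields
\begin{align*}
\log_p\max_{|z|=p^t}|\Psi(z)|
&\ge\log_p|\pi_r\Theta_r(A)|+rt+\epsilon t+2\sum_{j=1}^t(t-j)\\
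&=t^2+(r+\epsilon-1)t+O(1).
\end{align*}
Comparing with (\ref{eq:upper}) as $t\to\infty$, we get $\kappa\ge r+\epsilon-\frac12$. This contradicts the hypothesis in both cases.
\end{proof}

\subsection{Fourier analysis on $\Sym_n$}\label{sec:fourier}

For any quadratic group $A$, let
\[
A^0=\{a\in A^\perp:Q(a)=0\}.
\]
We call $A$ \emph{reduced} if $A^0=0$. The form descends to the reduced group $\bar A=A/A^0$, and $Z_A=(\#A^0)^nZ_{\bar A}$ on $\Sym_n$.

Suppose that $A$ is reduced but degenerate. On $A^\perp$ the map $Q$ is additive and injective, and $2Q(a)=b(a,a)=0$. So $p=2$ and $A^\perp=\{0,c\}$, with $Q(c)=1/2$. We cannot have $c=2a$, since then $Q(c)=2b(a,a)=b(c,a)=0$. Hence $\langle c\rangle$ is a direct summand, and
\begin{equation}\label{eq:defect}
A\cong A'\oplus(\Z/2,\,x^2/2)\qquad\text{with $A'$ non-degenerate.}
\end{equation}
In particular, $g(A)=0$.

Let $s_n(A)$ be the number of $n$-tuples that generate $A$. Let $Z_A^*(M)$ be the sum of $\e(Q_M(x))$ over these tuples.

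\begin{lemma}\label{lem:fourier}
As $A$ ranges over the isometry classes of reduced quadratic groups of rank at most $n$, the functions $Z_A^*$ form an orthogonal basis of the congruence-invariant subspace of $L^2(\Sym_n)$. The squared norm of $Z_A^*$ is $\#O(A)\,s_n(A)$.
\end{lemma}

\begin{proof}
A character of $\Sym_n$ has the form $M\mapsto\e(\sum_{i\le j}t_{ij}M_{ij})$ with $t_{ij}\in\Q_p/\Z_p$. Consider the form $T(v)=\sum_{i\le j}t_{ij}v_iv_j$ on $\Z_p^n$. Let $A$ be the quotient of $\Z_p^n$ by the open subgroup
\[
K=\{v:\ T(v+w)=T(w)\text{ for all }w\},
\]
and let $x_i\in A$ be the images of the coordinate vectors. Then $A$ is reduced, $x$ generates it, and the character is $M\mapsto\e(Q_M(x))$.

If another reduced group with a generating tuple $x$ gives the same character, then $T(v)=Q(\sum v_ix_i)$, and the kernel of $v\mapsto\sum v_ix_i$ is $K$. So the character determines the pair $(A,x)$ up to a unique isometry.

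The group $GL_n(\Z_p)$ is transitive on the generating $n$-tuples of $A$. Its orbits on characters therefore correspond to the classes $A$ in the statement. The orbit attached to $A$ has $s_n(A)/\#O(A)$ elements, and $Z_A^*$ is $\#O(A)$ times their sum. Finally, a function is invariant exactly when its Fourier coefficients are constant on orbits.
\end{proof}

\begin{lemma}\label{lem:exists}
There is a non-degenerate $B$ with $\rk B\le r$ and $\Theta_r(B)\ne0$.
\end{lemma}

\begin{proof}
The function $h\circ\Ker$ is a non-zero invariant element of $L^2(\Sym_r)$. By the choice of $r$, it is supported on $p\Sym_r$. By Lemma \ref{lem:fourier}, it has a non-zero inner product with some $Z_A^*$ with $\rk A\le r$. By inclusion and exclusion, $Z_A^*$ is a linear combination of the functions $Z_B$ for subgroups $B\subset A$. Passing from $B$ to $\bar B$, we obtain a reduced $B$ of rank at most $r$ with
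\[
\E_r\big[Z_B(M)\,\overline{h(\Ker(M))}\big]\ne0 .
\]
If $B$ is degenerate, decompose it as in (\ref{eq:defect}). Then $Z_B=2^rZ_{B'}$ on $2\Sym_r$, so we may replace $B$ by $B'$.
\end{proof}

\noindent
Fix such a $B$. We will construct from it a rational $A$ that contradicts Lemma \ref{lem:jensen}.

\subsection{The case of odd $p$}

If $\#B$ is a square, then $B$ is rational by (S3). This contradicts case (A).

Otherwise, let $D=(\Z/p,x^2/p)$ and $A=B\oplus D$. Then $A$ is rational and $\kappa(A)\le r+1$. Multiplying the form of $D$ by a non-residue gives a twin. On $p\Sym_r$ we have $Z_D=p^r$, so
\[
\Theta_r(A)=(p/g(D))^r\,\Theta_r(B)\ne0 .
\]
This contradicts case (B).

\subsection{The case $p=2$}

Here the summands $D$ that we need have $Z_D$ non-constant on $2\Sym_r$. We use the maps $\tau_v=\tau_{v,1}$ to show that adding them keeps $\Theta_r$ non-zero.

\subsubsection{A measure-preserving substitution}

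Put $S=vv^T$. Then $\tau_v(M)=(1+MS)^{-1}M=M(1+SM)^{-1}$. For $M,N\in2\Sym_r$, this gives
\[
\tau_v(M)-\tau_v(N)=(1+MS)^{-1}(M-N)(1+SN)^{-1}.
\]
The outer factors lie in $GL_r(\Z_2)$. So $\tau_v$ permutes the residue classes in $2\Sym_r$ modulo each power of $2$, and therefore preserves Haar measure. Also $\tau_v(M)\equiv M \pmod 4$. By (\ref{eq:move}), $\tau_v$ preserves $h\circ\Ker$, and every non-degenerate $C$ satisfies
\begin{equation}\label{eq:twist}
\Phi_C(\tau_v(M))=\Phi_C(M)\big/\chi_C(1+v^TMv).
\end{equation}

Let $\zeta=\e(1/8)$ and $D_\pm=(\Z/2,\pm x^2/4)$, so that $g(D_\pm)=\sqrt2\,\zeta^{\pm1}$. Let $\cE\subset2\Sym_r$ be the set of matrices whose diagonal entries are all divisible by $4$. On $2\Sym_r$,
\begin{equation}\label{eq:even}
Z_{D_\pm}(M)=\prod_i\big(1+\e(M_{ii}/4)\big)=2^r\,\one_\cE(M).
\end{equation}
Note also that $\kappa(C)=\rk C-1$ whenever $C$ has an orthogonal summand $D_\pm$.

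\subsubsection{Reduction to square order}

\begin{lemma}\label{lem:square}
There is a non-degenerate $C$ with $\Theta_r(C)\ne0$ and $g(C)=2^a\zeta^j$, for some integers $a$ and $j$, such that one of the following holds:
\begin{itemize}
\item[(i)] $\rk C\le r$;
\item[(ii)] $\rk C\le r+1$, $C$ has an orthogonal summand $D_\pm$, and $j\not\equiv2\pmod4$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\#B$ is a square, take $C=B$ and use (S2).

Otherwise $g(B)=2^c\sqrt2\,\zeta^l$ for some integers $c$ and $l$. Then $\chi_B(u)$ depends only on $u$ modulo $8$, and
\[
\chi_B(3)\chi_B(7)=(-\zeta^{2l})(\zeta^{6l})=-1 .
\]
Consider a residue class modulo $4$ in $2\Sym_r$ that lies outside $\cE$. Choose $i$ with $M_{ii}\equiv2\pmod4$ on this class, and let $v$ be the $i$-th coordinate vector. Applying (\ref{eq:twist}) twice, we divide $\Phi_B(M)$ by $\chi_B(u_1)\chi_B(u_2)$, where
\[
u_1=1+M_{ii},\qquad u_2=1+\tau_v(M)_{ii}=\frac{1+2M_{ii}}{1+M_{ii}} .
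\]
We have $u_1\equiv3\pmod 4$ and $u_1u_2\equiv5\pmod8$. So $\{u_1,u_2\}=\{3,7\}$ modulo $8$, and $\Phi_B(\tau_v^2(M))=-\Phi_B(M)$. The map $\tau_v^2$ preserves the class, the measure and $h\circ\Ker$. Hence the class contributes $0$ to $\Theta_r(B)$.

Thus only $\cE$ contributes, and (\ref{eq:even}) gives
\[
\Theta_r(B\oplus D_\pm)=(2/g(D_\pm))^r\,\Theta_r(B)\ne0 .
\]
The two Gauss sums are $2^{c+1}\zeta^{l\pm1}$. Choose the sign so that $l\pm1\not\equiv2\pmod4$.
\end{proof}

\subsubsection{Making the Gauss sum rational}

Take $C$ as in Lemma \ref{lem:square}. Then $\chi_C(u)=\zeta^{j(u-1)}$. Substituting $\tau_v(M)$ for $M$ in the definition of $\Theta_r(C)$, we obtain
\begin{equation}\label{eq:phase}
\Theta_r(C)=\E_r\Big[\e(-j\,v^TMv/8)\,\Phi_C(M)\,\overline{h(\Ker(M))}\Big]
\qquad\text{for all }v\in\Z_2^r .
\end{equation}
There are three cases.

\paragraph{$j\equiv0\pmod4$.}
The group $C$ is rational, and both (i) and (ii) give $\kappa(C)\le r$. This contradicts case (A) of Lemma \ref{lem:jensen}.

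\paragraph{$j$ odd.}
Let $D=(\Z/4,-jx^2/8)$. Then $g(D)=2\zeta^{-j}$, and $(\Z/4,(4-j)x^2/8)$ is a twin of $D$. So $A=C\oplus D$ is rational and has a twin. Both (i) and (ii) give $\kappa(A)\le r+1$.

The sum of $\e(-j\,v^TMv/8)$ over $v\in\{0,1,2,3\}^r$ is $Z_D(M)$. Summing (\ref{eq:phase}) over these $v$ gives $\Theta_r(A)=(4/g(D))^r\,\Theta_r(C)\ne0$. This contradicts case (B).

\paragraph{$j\equiv2\pmod4$.}
Now (i) holds. Let $D=D_+\oplus D_+$. Then $g(D)=2\zeta^2$, and $D_-\oplus D_-$ is a twin of $D$. So $A=C\oplus D$ is rational and has a twin, and $\kappa(A)=\rk A-1\le r+1$.

As $v^TMv$ is even, $\e(-j\,v^TMv/8)=\e(v^TMv/4)$. By (\ref{eq:even}), the average of this over $v\in\{0,1\}^r$ is $\one_\cE(M)=4^{-r}Z_D(M)$. Averaging (\ref{eq:phase}) gives $\Theta_r(A)=(4/g(D))^r\,\Theta_r(C)\ne0$. This again contradicts case (B).

\medskip\noindent
This completes the proof of Theorem \ref{thm:complete}, and hence of Theorem \ref{thm:main}. \qed

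\section{Proof of Theorem \ref{thm:moments}}

\subsection{Another spanning set for the moments}

The number of all homomorphisms $L\to G$ that pull the pairing back to $\beta$ is $\sum_KN_{L/K,\beta}(G)$, where $K$ ranges over the subgroups of the radical of $\beta$. By induction on $\#L$, these counts have the same span as the moment functions.

Write $L=\bigoplus_{k=1}^s\Z/d_k$, and take the finite Fourier transform in $\beta$. We find that the moment functions have the same span as the functions
\[
W_{d,t}(G)=\sum_{y_1\in G[d_1],\dots,y_s\in G[d_s]}\e\Big(\sum_{k\le l}t_{kl}\langle y_k,y_l\rangle\Big),
\]
where the $d_k$ are powers of $p$ and $t_{kl}\in\Z_p$. For $G=\Ker(M)$, write $y_k=v_k/d_k$. Then
\begin{equation}\label{eq:W}
W_{d,t}(G)=\sum_{\substack{v_k\in(\Z_p/d_k)^n\\ Mv_k\equiv0\bmod d_k}}\e\Big(\sum_{k\le l}\frac{t_{kl}}{d_kd_l}\,v_k^TMv_l\Big).
\end{equation}

By (\ref{eq:gsub}), (\ref{eq:F}) and (\ref{eq:inv}), the $F_A$ with $g(A)>0$ have the same span as the $\Phi_A$ with $g(A)>0$. We show that these $\Phi_A$ are precisely the functions $W_{d,t}$.

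\subsection{From moments to Gauss sums}

Given $d$ and $t$, let $q=\prod_kd_k$. Give $C=(\Z/q^2)^{2s}$ the form
\[
Q(\xi,\eta)=\sum_{k\le l}\frac{t_{kl}\,\xi_k\xi_l}{d_kd_l}+\sum_k\frac{\xi_k\eta_k}{d_k}.
\]
An element of $C^n$ consists of vectors $v_k,w_k\in(\Z/q^2)^n$, and $Q_M$ takes on it the value
\[
\sum_{k\le l}\frac{t_{kl}}{d_kd_l}\,v_k^TMv_l+\sum_k\frac{w_k^TMv_k}{d_k}.
\]
Summing over the $w_k$ imposes the congruences in (\ref{eq:W}). Hence
\[
Z_C(M)=(\#C/q)^n\,W_{d,t}(\Ker(M)).
\]
Taking $M=(1)$ gives $g(C)=\#C/q$. The reduced group $A=\bar C$ thus has a positive rational Gauss sum. By (\ref{eq:defect}), it is non-degenerate. Finally, $\Phi_A=Z_C/g(C)^n=W_{d,t}$.

\subsection{From Gauss sums to moments}

Let $A$ be rational with $g(A)>0$, and let $I$ be a maximal isotropic subgroup. The form of $A_I$ vanishes only at $0$. For $x\ne0$, the average of $\e(ux)$ over $u\in\Z_p^\times$ is either $0$ or $-1/(p-1)$. Averaging the Galois conjugates of the rational number $g(A_I)$ therefore gives $g(A_I)\le1$. But $g(A_I)$ is positive, so it equals $\sqrt{\#A_I}$. Hence $I$ is a Lagrangian, and $g(A)=\#I$.

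For $y\in I^n$ we have $Q_M(x+y)=Q_M(x)+\sum_ib((Mx)_i,y_i)$. Summing over $y$ shows that
\[
\Phi_A(M)=\sum_{x\in(A/I)^n,\ Mx=0}\e(Q_M(x)),
\]
where each $x$ is lifted arbitrarily to $A^n$.

Choose $a_1,\dots,a_s\in A$ whose images are the standard generators of a decomposition $A/I\cong\bigoplus\Z/d_k$. Since $d_ka_k\in I$, we can write
\[
Q(a_k)=t_{kk}/d_k^2,\qquad b(a_k,a_l)=t_{kl}/(d_kd_l)\quad(k<l),
\]
with $t_{kl}\in\Z_p$. Substituting $x=\sum_kv_ka_k$ turns the sum above into (\ref{eq:W}). So $\Phi_A=W_{d,t}$.

This proves the first assertion of Theorem \ref{thm:moments}. The second follows from Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:mixing}}

\subsection{The first $r+1$ steps}

\begin{lemma}\label{lem:smooth}
If $\rk G=r$ and $f\in L^2(\mu)$, then $|(\Delta_S^{r+1}f)(G)|\le\sqrt3\,c_p^{-1}\|f\|$.
\end{lemma}

\begin{proof}
Let $n=2r+1$. Using Lemma \ref{lem:fourier} and (\ref{eq:dom}), expand on $\Sym_n$:
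\[
f\circ\Ker=\sum_A\alpha_A\frac{Z_A^*}{\sqrt{\#O(A)\,s_n(A)}},\qquad\sum_A|\alpha_A|^2\le\|f\|^2/c_p .
\]
Now average over the entries outside the top-left $r\times r$ corner. The left side becomes $(\Delta_S^{r+1}f)\circ\Ker$. A term $\e(Q_M(x))$ of $Z_A^*$ survives exactly when $x_j\in A^0=0$ for all $j>r$. So $Z_A^*$ becomes the function $Z_A^*$ on $\Sym_r$, which is bounded by $s_r(A)$. Moreover,
\[
s_n(A)\ge(\#A)^{r+1}s_r(A)\ge\#A\cdot s_r(A)^2 .
\]
The matrices in $\Sym_r$ that give $G$ form a set of positive measure. Cauchy--Schwarz therefore yields
\[
|(\Delta_S^{r+1}f)(G)|^2\le\frac{\|f\|^2}{c_p}\sum_{A\text{ reduced}}\frac1{\#A\,\#O(A)} .
\]

It remains to bound the last sum by $3/c_p$. A non-degenerate $A$ determines $H=(A,b)\in X_S$. Two forms with the same $b$ differ by a homomorphism killed by $2$. So there are at most $p^{\rk H}$ such forms on $H$. By the orbit-stabilizer theorem, the non-degenerate $A$ contribute at most
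\[
\sum_{H\in X_S}\frac{p^{\rk H}}{\#H\,\#\Aut(H)}=\frac1{c_p}\int\Phi_{P_+}\,d\mu=\frac2{c_p},
\]
where we used (\ref{eq:mean}). A degenerate $A$ is determined by the summand $A'$ in (\ref{eq:defect}), and $\#A\,\#O(A)\ge2\,\#A'\,\#O(A')$. So the degenerate $A$ contribute at most $1/c_p$.
\end{proof}

\subsection{The upper bound}

Fix $G$ of rank $r$. Put $\delta_k(H)=\Delta_S^k(G,H)/\mu(H)-1$. The total variation distance in the theorem is $\frac12\|\delta_k\|_{L^1(\mu)}$.

Let $k>r$ and $K=\sqrt3\,p/c_p$. By Theorem \ref{thm:main}, $\Delta_S$ has norm $1/p$ on functions of mean zero. For finitely supported $f$, apply Lemma \ref{lem:smooth} to $\Delta_S^{k-r-1}(f-\int f\,d\mu)$. This gives $|\int f\delta_k\,d\mu|\le Kp^{r-k}\|f\|$, and hence
\begin{equation}\label{eq:l2}
\|\delta_k\|_{L^1(\mu)}\le\|\delta_k\|_{L^2(\mu)}\le Kp^{r-k}.
\end{equation}
This is the upper bound, with $b_p=K/2$. For $k\le r$ the bound is trivial, since $b_p>1$.

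\subsection{The lower bound}

Let $F=F_{P_-}$, so that $F(H)=(-p)^{\rk H}$. It has mean zero and eigenvalue $-1/p$. Therefore $|\int F\delta_k\,d\mu|=p^{r-k}$. Choose $R$, depending only on $p$, such that $\|F\,\one_{\rk>R}\|\le1/(2K)$. For $k>r$, split the integral at rank $R$ and use (\ref{eq:l2}):
\[
p^{r-k}\le p^R\,\|\delta_k\|_{L^1(\mu)}+\tfrac12\,p^{r-k}.
\]
So the distance is at least $\frac14p^{-R}p^{r-k}$. The distance is non-increasing in $k$, so for $k\le r$ it is at least $\frac14p^{-R-1}$. We may take $a_p=\frac14p^{-R-1}$.

Finally, bordering a matrix raises its rank modulo $p$ by at most $2$, and its size by $1$. So each step lowers the rank of the group by at most $1$. The distance is therefore at least $\mu(\{H:\rk H<r-k\})$, which tends to $1$ as $r-k\to\infty$. \qed

\end{document}
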